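\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,array,float,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\newcommand{\Arn}{\operatorname{Arn}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}

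\title{The Arnold number of monotone flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least number of fixed points of a Hamiltonian diffeomorphism of a monotone complex flag variety is exactly its minimal Chern number. This covers the Grassmannians of all Lie types, and closes every gap between the upper and lower bounds of Blakey and Krutowski.
\end{abstract}

\maketitle

\begin{quote}
\emph{Mathematics is the part of physics where experiments are cheap.} -- \emph{V. I. Arnold}
\end{quote}

\section{Introduction}

\subsection{The Arnold number of a flag variety}
Let $(M,\omega)$ be a closed symplectic manifold. Following Blakey and Krutowski \cite{BK26}, we write $\Arn(M)$ for the least number of fixed points of a Hamiltonian diffeomorphism of $M$, and $\Crit(M)$ for the least number of critical points of a smooth function. The strong Arnold conjecture \cite{Arn65} is the inequality $\Arn(M)\ge\Crit(M)$. Now that it is known to fail, one would like to compute $\Arn(M)$.

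We consider complex flag varieties $M=G/P$, where $G$ is a complex semisimple group and $P$ is a proper parabolic subgroup. For these $\Crit(M)=\dim_\C M+1$ \cite[Lemma 2.6]{BK26}. Let $N_M$ be the minimal Chern number, the positive generator of $c_1(\pi_2(M))$. If $\omega$ is a monotone K\"ahler form, as every K\"ahler form on a Grassmannian is, then quantum cohomology gives
\begin{equation}\label{eq:lower}
\Arn(M)\ge N_M .
\end{equation}
The known upper bounds are typically of a different order of magnitude. For instance, for the Lagrangian Grassmannian, \cite[Theorem 1.1]{BK26} reads
\begin{equation}
n+1\le \Arn\big(LG(n,2n)\big)\le \big\lfloor \tfrac{(n+1)^2}{4}\big\rfloor+1 .
\end{equation}
We show that \eqref{eq:lower} is always an equality.

\subsection{Some history}
The strong Arnold conjecture holds for tori \cite{CZ83}, for projective spaces \cite{For85}, and for symplectically aspherical manifolds \cite{RO99}. The bound \eqref{eq:lower} comes from Schwarz's quantum cuplength estimate \cite{Sch98}. Gong \cite{Gon25} extended it to all rational K\"ahler forms on flag varieties.

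The first smooth counterexamples are Jiao's map of $S^2\times S^2$ with two fixed points \cite{Jia26} and OpenAI's map of the quadric $Q^3$ with three \cite{OAI26}. Blakey and Krutowski developed the second construction, which perturbs an element of a compact Lie group. They proved $\Arn(Q^n)=n$ for $n\ge2$, $n\neq4$, predicted the same for $n=4$, and obtained the upper bounds recalled in Table~\ref{tab}. They also showed that no other element of the groups they use gives a better bound.

Jiao's construction instead merges fixed points, as Takens \cite{Tak68} merged critical points on a common level. A related approach of Abouzaid and Shelukhin is announced in \cite{BK26}. Very recently, Jiao and Yuan \cite{JY26} proved a general merging theorem in dimension at least six, for fixed points whose actions agree and whose indices are close. They arrange the equality of actions by means of a sphere with Chern number zero and small positive area, and conclude that $\Arn(M)\in\{1,2\}$ when there is such a sphere. A monotone manifold has none. There, actions can be shifted only by multiples of a fixed period, and one needs a Hamiltonian of large oscillation whose orbits are all under control.

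\subsection{Main results}
Our main theorem follows from Corollary~\ref{cor:upper} and the known lower bound.

\begin{thm}\label{thm:main}
Let $M=G/P$ be a complex flag variety with a monotone K\"ahler form. Then
\begin{equation}
\Arn(M)=N_M .
\end{equation}
\end{thm}

\begin{remark}
Some values are listed in Table~\ref{tab}. The case $Q^4\cong Gr(2,4)$ confirms the prediction in \cite{BK26}. The last row is a monotone manifold carrying a smooth Hamiltonian diffeomorphism with a single fixed point.
\end{remark}

\begin{table}[H]
\renewcommand{\arraystretch}{1.4}
\centering\small
\begin{tabular}{|>{$}l<{$}|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|}
\hline
M & \Crit(M) & \text{upper bound in \cite{BK26}} & \Arn(M)\\
\hline\hline
OG(n-k,2n+1),\ k>0 & \frac{(n-k)(n+3k+1)}{2}+1 & \Crit(M)-(n-k) & n+k\\ \hline
OG(n,2n+1) & \binom{n+1}{2}+1 & \lfloor n^2/2\rfloor+2 & 2n\\ \hline
LG(n,2n) & \binom{n+1}{2}+1 & \lfloor (n+1)^2/4\rfloor+1 & n+1\\ \hline
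Q^4 & 5 & \text{--} & 4\\ \hline
Gr(k,n) & k(n-k)+1 & \text{--} & n\\ \hline
IG(n-k,2n),\ k>0 & \frac{(n-k)(n+3k+1)}{2}+1 & \text{--} & n+k+1\\ \hline
\text{full flags } G/B & \dim_\C M+1 & \text{--} & 2\\ \hline
Fl(1,2;\C^4) & 6 & \text{--} & 1\\ \hline
\end{tabular}
\caption{Exact values of $\Arn(M)$ for monotone forms.}
\label{tab}
\end{table}

The construction applies to other K\"ahler forms as well. The group $\pi_2(M)=H_2(M;\Z)$ is freely generated by the Schubert curves $C_1,\dots,C_b$. Put
\begin{equation}
\lambda(\omega)=\min_i\frac{\omega(C_i)}{c_1(C_i)} .
\end{equation}
The next statement combines Corollary~\ref{cor:upper} and Proposition~\ref{prop:rational}.

\begin{thm}\label{thm:kahler}
Let $\omega$ be any K\"ahler form on a flag variety $M$ with $\dim_\C M\ge3$.
\begin{enumerate}
\item If $A\in\pi_2(M)$ and $0<\omega(A)\le\lambda(\omega)c_1(A)$, then $\Arn(M)\le c_1(A)$. In particular $\Arn(M)\le\max_i c_1(C_i)$, and $\Arn(G/B)\le2$.
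\item If all the areas $\omega(C_i)$ are integer multiples of the smallest one $\hbar$, then $\Arn(M)=\lceil\hbar/\lambda(\omega)\rceil$.
\end{enumerate}
\end{thm}

We do not determine $\Arn(M)$ for every non-monotone form.

\subsubsection*{A slow self-indexing Hamiltonian}
Normalize $[\omega]=c_1(M)$. The new ingredient, Proposition~\ref{prop:slow}, is an explicit Morse function on $M$. Its value at each critical point is half the Morse index, and its flow has no nonconstant $1$-periodic orbit. To define it, we embed $M$ in a Grassmannian of subspaces of the Lie algebra $\fg$, sending a point to the nilradical of its stabilizer, and we restrict a linear height function. Periodic orbits are excluded by a Fourier series argument, in the spirit of the classical lower bounds for periods \cite{Yor69}. Two critical points whose half-indices are congruent modulo $N_M$ then have cappings with the same action and the same index. Merging each congruence class leaves at most $N_M$ fixed points.

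The merging statement we need is Proposition~\ref{prop:merge}. For constant orbits, which are all that we use, it is a special case of the theorem of Jiao and Yuan, and we do not claim it as new. We include a proof so that Theorem~\ref{thm:main} and Theorem~\ref{thm:kahler}(1) can be checked independently of \cite{JY26}. The proof creates an invariant arc through the fixed points and then collapses it, an idea used for Hamiltonian homeomorphisms by Buhovsky, Humili\`ere and Seyfaddini \cite{BHS18}. Theorem~\ref{thm:kahler}(2) does rely on \cite{JY26} and \cite{Gon25}.

\section{Hamiltonian diffeomorphisms with few fixed points}

\subsection{Merging fixed points of equal action and index}
Throughout, $\dim_\R M=2d$ and $\iota_{X_H}\omega=-dH$, so that $\pi c|z|^2$ generates the rotation $z\mapsto e^{2\pi ict}z$ of $\C$. Let $v$ be a nondegenerate fixed point of $\varphi_H^1$, and let $u$ be a capping, that is, a disc bounded by the orbit of $v$. The action is
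\begin{equation}
\mathcal A(v,u)=\int_0^1H_t\big(\varphi_H^t(v)\big)\,dt-\int u^*\omega ,
\end{equation}
and $\mu(v,u)$ is the Conley--Zehnder index of the linearized flow in a trivialization which extends over $u$.

We use the following standard properties of the index \cite{SZ92,Sal99}. It is homotopy invariant and additive under direct sums. The path $e^{2\pi ict}$, $c\notin\Z$, has index $2\lfloor c\rfloor+1$, and the path $\operatorname{diag}(e^{ct},e^{-ct})$, $c\ne0$, has index $0$. Multiplying a path by a loop of degree $k$ adds $2k$ to its index. If a path $\Phi$ has index $\mu$, then $\det(\Id-\Phi(1))$ has sign $(-1)^{d-\mu}$. Attaching a sphere $A$ to the capping gives
\begin{equation}\label{eq:recap}
\mathcal A(v,u\#A)=\mathcal A(v,u)-\omega(A),\qquad \mu(v,u\#A)=\mu(v,u)+2c_1(A).
\end{equation}

\begin{proposition}\label{prop:merge}
Let $M$ be closed and connected with $d\ge3$, and let $\varphi=\varphi_H^1$ have finitely many fixed points. Suppose that distinct nondegenerate fixed points $v_0,\dots,v_m$ have cappings $u_0,\dots,u_m$ with the same action and the same index. Then there is a Hamiltonian $K$, vanishing near all the other fixed points, such that
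\begin{equation}
\Fix(\varphi_K^1\circ\varphi)=\Fix(\varphi)\setminus\{v_1,\dots,v_m\}.
\end{equation}
\end{proposition}

The other fixed points keep their actions and indices, so the proposition can be applied repeatedly. Its proof needs three lemmas. The first is \cite[Lemma 2.3]{JY26}, and the second is a variant of \cite[Lemma 2.7]{JY26}; the arguments for these two are essentially the ones given there.

\begin{lemma}\label{lem:germ}
Let $v$ be a nondegenerate fixed point of $\varphi=\varphi_H^1$. Let $\theta$ be a symplectic germ fixing $v$ with $\det(\Id-d\theta_v)\det(\Id-d\varphi_v)>0$. Then there is a Hamiltonian $K$, supported in any given neighborhood of $v$, such that $\varphi_K^1\circ\varphi$ equals $\theta$ near $v$ and has the same fixed points as $\varphi$. The action and index of $v$ are unchanged.
\end{lemma}

\begin{proof}
Work in a Darboux chart centered at $v$. The rescalings $s^{-1}\varphi(sz)$ join a germ to its linear part, and the symplectic matrices $L$ with a given nonzero sign of $\det(\Id-L)$ form a connected set \cite{SZ92}. Hence there is a smooth path $\theta_s$ of symplectic germs fixing $0$, from $\varphi$ to $\theta$, with $|\theta_s(z)-z|\ge c|z|$ on a fixed ball for some $c>0$. It is generated by Hamiltonians $K_s$ with $K_s(0)=0$ and $dK_s(0)=0$.

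Let $\chi$ be supported in the open unit ball and equal to $1$ near $0$. The Hamiltonian vector field of $\chi(z/r)K_s(z)$ is bounded by $C|z|$, where $C$ is independent of $s$ and of small $r$. So there is $\delta>0$, independent of $r$, such that its flow $\psi$ over any interval $[s,s']$ of length at most $\delta$ satisfies $|\psi^{-1}(z)-z|\le c|z|/2$.

Suppose that $\varphi=\theta_s$ near $0$, and take $r$ so small that this holds for $|z|\le r$. Then $\psi\varphi=\theta_{s'}$ near $0$. The fixed points of $\psi\varphi$ are the solutions of $\varphi(z)=\psi^{-1}(z)$. Outside the ball of radius $r$ this equation says $\varphi(z)=z$, and inside it forces $z=0$. Finitely many such steps reach $\theta$. The point $v$ stays fixed and nondegenerate throughout, and the Hamiltonians vanish at $v$, so its index and action do not change.
\end{proof}

We write $(x,y,z)\in\R\times\R\times\R^{2d-2}$ for coordinates on $\R^{2d}$, with $x$ conjugate to $y$, and regard intervals as subsets of the $x$-axis. Let $\Fr(M)$ be the bundle of symplectic frames $\R^{2d}\to T_vM$.

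\begin{definition}
A \emph{thick arc} over a compact interval $I$ is the germ along $I$ of a symplectic embedding $\alpha$ of a neighborhood of $I\subset\R^{2d}$ into $M$. Its derivative is a path $d\alpha\colon I\to\Fr(M)$. Two thick arcs which agree near $\partial I$ are \emph{equivalent in} an open set $V\subset M$ if their derivatives are homotopic in $\Fr(V)$, relative to endpoints, by a homotopy whose projection to $V$ has symplectic area zero.
\end{definition}

\begin{lemma}\label{lem:arc}
Let $d\ge3$, and let $\alpha_0,\alpha_1$ be thick arcs in $V$ over $I=[a,b]$. Let $Z\subset M$ be a finite union of points and compact smooth arcs which misses $\alpha_0((a,b))$ and $\alpha_1((a,b))$. Assume that either
\begin{enumerate}
\item[(i)] $\alpha_0=\alpha_1$ near $a$, and $\alpha_0(b),\alpha_1(b)\notin Z$; or
\item[(ii)] $\alpha_0=\alpha_1$ near $a$ and near $b$, and they are equivalent in $V$.
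\end{enumerate}
Then $\varphi_K^1\circ\alpha_0=\alpha_1$ near $I$ for some Hamiltonian $K$ with compact support in $V\setminus Z$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a path of thick arcs:}
Call $a$, and in case (ii) also $b$, a fixed end. It suffices to join $\alpha_0$ to $\alpha_1$ by a smooth path $\alpha_s$ of thick arcs in $V$ which is constant near the fixed ends and sends no other point of $I$ to $Z$. In case (ii) we also require that the area $E(s)$ swept by the arcs up to time $s$ vanish for every $s$.

Indeed, on the image of a convex neighborhood of $I$, the vector field $\partial_s\alpha_s\circ\alpha_s^{-1}$ has a Hamiltonian $K_s$, which we normalize to vanish near $\alpha_s(a)$. In case (ii), $K_s$ equals the constant $\pm E'(s)=0$ near $\alpha_s(b)$. Thus all the functions $K_s\circ\alpha_s$ vanish on an open neighborhood $O$ of the fixed ends. Multiply $K_s$ by $\chi\circ\alpha_s^{-1}$, where $\chi=1$ near $I\setminus O$ and the support of $\chi$ is so thin that every $\alpha_s$ maps it into $V\setminus Z$. This gives the required Hamiltonian.

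\emph{Step 2: case (i):}
Choose embeddings $\kappa_s\colon I\to I$, equal to the identity near $a$, such that $\kappa_0=\Id$ and $\alpha_0=\alpha_1$ near $\kappa_1(I)$. Extend them slightly beyond $I$, and then to symplectic germs $(x,y,z)\mapsto(\kappa_s(x),y/\kappa_s'(x),z)$. The path $\alpha_0\kappa_s$ followed by $\alpha_1\kappa_{1-s}$, smoothly reparametrized, has the required properties.

\emph{Step 3: case (ii):}
Let $\Phi_s(x)\in\Fr(V)$ be the given homotopy and $c_s(x)$ its projection. We may assume that $\Phi$ is smooth, and locally independent of $s$ near the boundary of the square $[0,1]\times I$. We deform $c$ twice, relative to a neighborhood of this boundary, and lift both deformations to $\Phi$. The total area $E(1)=0$ is unaffected.

First, since $3<2d$, general position makes each $c_s$ an embedding whose interior misses $Z$. Second, pick a compact interval $J\subset(a,b)$ near which $c_s=\alpha_0$ for all $s$. On $J$, replace $c_s$ by
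\begin{equation}
x\longmapsto\alpha_0\big(x,0,\rho(s)f(x),E(s)g(x),0,\dots,0\big).
\end{equation}
Here the third and fourth coordinates are conjugate, $\rho\in C_c^\infty(0,1)$ equals $1$ on the support of $E$, and $f,g$ are supported in the interior of $J$ with $\int f\,dg=\pm1$. By Stokes' theorem, for the right choice of sign the new swept area vanishes identically. Letting $f$ and $g$ oscillate rapidly, we can take them arbitrarily $C^0$-small. The new arcs are graphs over $J$, so they are then still embedded in $V$, with interiors missing $Z$.

The map $\Phi_s(x)^{-1}c_s'(x)$ from the square to $\R^{2d}\setminus0$ equals the first basis vector $e_1$ near the boundary. The map $L\mapsto Le_1$ is a fibration $Sp(2d,\R)\to\R^{2d}\setminus0$, and $\pi_2(\R^{2d}\setminus0)=0$. Hence $\Phi_s(x)^{-1}c_s'(x)=L(s,x)e_1$ with $L=\Id$ near the boundary. Replacing $\Phi$ by $\Phi L$, we get $\Phi_se_1=c_s'$.

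There is now a smooth family of embeddings of a neighborhood of $I$, with derivative $\Phi_s$ along $I$, which coincides with $\alpha_0$ or $\alpha_1$ for $(s,x)$ near the boundary of the square. The pullbacks of $\omega$ agree with the standard form at the points of $I$. Apply Moser's argument, with the primitives given by the linear contraction of $\R^{2d}$ onto the $x$-axis. It makes these embeddings symplectic, and changes them neither on $I$ nor near the boundary of the square. This is the path $\alpha_s$.
\end{proof}

Next we describe a model. Let $m\ge1$, and let $p\colon\R\to\R$ be smooth, locally constant outside a compact set, equal to $\prod_{j=0}^m(x-j)$ on $[-1,m+1]$, and without other zeros. Let $Q$ be a quadratic form on $\R^{2d-2}$ such that $\varphi_Q^1$ has no eigenvalue $1$. Put
\begin{equation}\label{eq:model}
F(x,y,z)=y\,p(x)+Q(z),\qquad \theta=\varphi_F^1,\qquad \Gamma=[0,m].
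\end{equation}
The flow of $F$ is complete and preserves $\Gamma$, on which it is $\dot x=-p(x)$. So the fixed points of $\theta$ in $\Gamma$ are $0,\dots,m$. They are nondegenerate, and each has the same index as the path $\varphi_Q^t$.

\begin{lemma}\label{lem:model}
For every open $U\supset\Gamma$ there is a diffeomorphism $\nu$, generated by a Hamiltonian with compact support in $U$, such that $\Fix(\theta\circ\nu)=\{0\}$.
\end{lemma}

\begin{proof}
As $\Gamma$ is invariant, we can fix $0<\varepsilon<1/2$ such that
\[
W=[-2\varepsilon,m+2\varepsilon]\times[-\varepsilon,\varepsilon]\times\{|z|\le\varepsilon\}
\]
satisfies $\varphi_F^{-t}(W)\subset U$ for $t\in[0,1]$. Fix $\beta\colon\R\to[0,1]$ supported in $(-2\varepsilon,m+2\varepsilon)$ and equal to $1$ on $[-\varepsilon,m+\varepsilon]$. Fix $\chi(z)$ supported in $\{|z|<\varepsilon\}$ and equal to $1$ near $0$.

\emph{Step 1: the planar function:}
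For $0<\delta<\varepsilon$, choose a smooth $\rho\colon\R\to[0,1]$ which vanishes exactly at $0$, equals $1$ for $|y|\ge\delta$, and satisfies $0\le y\rho'(y)\le\delta$. It exists because $\int_0^\delta dy/y$ diverges. Set
\begin{equation}
q(x,y)=\prod_{j=0}^m\big(x-j\rho(y)\big),\qquad f=y\big((1-\beta)p+\beta q\big).
\end{equation}
Then $f-yp$ is supported in $[-2\varepsilon,m+2\varepsilon]\times[-\delta,\delta]$, and $|f-yp|=O(\delta)$.

We claim that for small $\delta$ the origin is the only critical point of $f$. If $x\notin(-\varepsilon,m+\varepsilon)$, then
\[
\partial_yf=(1-\beta)p+\beta q+\beta y\,\partial_yq\neq0 .
\]
Indeed, this is clear where $\beta=0$; elsewhere $p$ and $q$ have the same sign and modulus at least $\varepsilon^{m+1}$, while $y\,\partial_yq=O(\delta)$. Now let $x\in(-\varepsilon,m+\varepsilon)$. Where $y\neq0$, use $y$ and $x'=x/\rho(y)$ as coordinates, so that
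\[
f=y\rho(y)^{m+1}\cdot\prod_{j=0}^m(x'-j).
\]
The first factor and its derivative are nonzero, and the second factor has simple roots, so $df\ne0$. Where $y=0$, we have $f=0$ and $\partial_yf=x^{m+1}$. This proves the claim, and also shows that the origin is not a local extremum.

A nonconstant periodic orbit of $X_f$ would be an embedded regular level circle, and $f$ would have a local extremum inside it. Hence the only periodic orbit of $X_f$ is the origin.

\emph{Step 2: the normal directions:}
Put $\widetilde F=F+\chi(z)(f-yp)$. Along its orbits, $|\dot z-X_Q(z)|\le C\delta|z|$. By Gr\"onwall's inequality, $|z(1)-\varphi_Q^1z(0)|\le C'\delta|z(0)|$, with $C,C'$ independent of $\delta$. Since $\varphi_Q^1-\Id$ is invertible, for small $\delta$ every $1$-periodic orbit has $z\equiv0$. It is then an orbit of $X_f$, so $\Fix(\varphi^1_{\widetilde F})=\{0\}$. Finally, $\nu=\theta^{-1}\varphi^1_{\widetilde F}$ is generated by $(\widetilde F-F)\circ\varphi_F^t$, which is supported in $\varphi_F^{-t}(W)\subset U$.
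\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
\emph{Step 1: placing the model:}
Assume $m\ge1$, and let $\mu$ be the common index. Since $d-1\ge2$, we can choose $Q$ so that $\varphi_Q^t$ has index $\mu$: take one rotation block if $\mu$ is odd, two if $\mu$ is even, and make the other blocks hyperbolic.

Choose an embedded arc through $v_0,\dots,v_m$ which misses the other fixed points. By Moser's argument, it extends to a thick arc over $\Gamma$ sending $j$ to $v_j$. We use this thick arc to identify a neighborhood of $\Gamma$ with an open subset of $M$, so that $\theta$ becomes a germ along $\Gamma\subset M$. At each $v_j$, both $\det(\Id-d\varphi)$ and $\det(\Id-d\theta)$ have sign $(-1)^{d-\mu}$. By Lemma~\ref{lem:germ}, we may therefore assume that $\varphi=\theta$ near every $v_j$.

\emph{Step 2: the thick arcs $\varphi$ and $\theta$ over $[j,j+1]$ are equivalent in $M$:}
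The thick arcs $\varphi_H^t\circ\varphi_F^{1-t}$ join $\theta$ to $\varphi$. At the endpoint $j$, their derivatives trace a loop in $\Fr(M)$ over the orbit of $v_j$. In a trivialization over $u_j$, the degree of this loop is half the difference of the indices of the two linearized flows, which is zero. So the loop bounds a disc in $\Fr(M)$ lying over $u_j$. The same holds at $j+1$. Attaching these two discs gives a homotopy from $d\theta$ to $d\varphi$ relative to endpoints.

To find its area, put $w(x,t)=\varphi_H^t\varphi_F^{1-t}(x)$. Since $X_F$ is tangent to $\Gamma$, the vector $\partial_tw-X_{H_t}(w)$ is a multiple of $\partial_xw$. Thus $\omega(\partial_xw,\partial_tw)=\partial_x(H_t\circ w)$, and the area is
\begin{multline}
\int_0^1\Big(H_t\big(\varphi_H^t(v_{j+1})\big)-H_t\big(\varphi_H^t(v_j)\big)\Big)dt+\int u_j^*\omega-\int u_{j+1}^*\omega\\
=\mathcal A(v_{j+1},u_{j+1})-\mathcal A(v_j,u_j)=0 .
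\end{multline}
The same calculation shows that the equivalence persists when $\varphi$ is composed with the flow of a Hamiltonian vanishing near $\Fix(\varphi)$. All modifications in the next step are of this kind.

\emph{Step 3: making $\varphi$ equal to $\theta$ near $\Gamma$:}
Let $C\subset\Gamma$ be a union of small closed intervals around the $v_j$, such that $\varphi=\theta$ near $C$. Cut the closure of each gap of $C$ into closed intervals $I$ so short that $\theta(I)\cap I=\emptyset$. We add these intervals to $C$ one at a time, from left to right, without changing $\Fix(\varphi)$. Let $I=[a,b]$ be the next one. Then $a\in C$, and $b\in C$ exactly when $I$ is the last interval of its gap.

We first arrange that
\begin{equation}\label{eq:generic}
\varphi(I)\cap I=\varphi(\theta I)\cap\theta I=\varphi^2(I)\cap\theta I=\emptyset .
\end{equation}
To do so, replace $\varphi$ by $\varphi\circ\varphi_K^1$, where $K$ is a small element of a finite-dimensional space of functions with compact support in $M\setminus(C\cup\Fix(\varphi))$. This creates no fixed points. If $\varphi(x)=x'$ with $x,x'$ both in $I$ or both in $\theta I$, then $x\notin C$, because $\theta$ displaces both intervals. If $\varphi^2(x)=x'$ with $x\in I$ and $x'\in\theta I$, then the distinct points $x$ and $\varphi(x)$ are not both in $C$, because $\theta^2I\cap\theta I=\emptyset$. So at every solution of one of these equations, the allowed perturbations move the left side in every direction. The pairs $(x,x')$ form a compact two-dimensional family, and parametric transversality gives \eqref{eq:generic}.

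Together with $\theta I\cap I=\emptyset$, \eqref{eq:generic} says that $Y=\varphi(I)\cup\theta(I)$ is disjoint from $\varphi(Y)$. We now choose an open set $V\supset Y$ with
\begin{equation}\label{eq:displaced}
\varphi(V)\cap V=\emptyset .
\end{equation}
If $b\notin C$, take a small neighborhood of $Y$. If $b\in C$, then $\varphi=\theta$ near the rest of the interval $[j,j+1]$ containing $I$. By Step 2, the thick arcs $\varphi$ and $\theta$ over $I$ are then equivalent in $M$. The homotopy projects to a disc $D$ with boundary in $Y$. Perturb $D$ relative to its boundary, first to miss $\Fix(\varphi)$, and then to achieve $\varphi(D)\cap D=\emptyset$. This is possible because $2+2<2d$ and $\varphi(Y)\cap Y=\emptyset$, and it does not change the area. Let $V$ be a small neighborhood of $D$. The two thick arcs are equivalent in $V$.

In either case, Lemma~\ref{lem:arc} applies to $\varphi$ and $\theta$ over $I$, with $Z=\varphi(C)\cup\Fix(\varphi)$; note that $\varphi(C)=\theta(C)$. It gives $\psi$, supported in $V\setminus Z$, with $\psi\varphi=\theta$ near $C\cup I$. The equation $\varphi(v)=\psi^{-1}(v)$ has no solution in $V$ by \eqref{eq:displaced}, and outside $V$ it reads $\varphi(v)=v$. Hence $\Fix(\psi\varphi)=\Fix(\varphi)$, which completes the induction.

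\emph{Step 4: collapsing $\Gamma$:}
Now $\varphi=\theta$ on a neighborhood $U$ of $\Gamma$ which contains no fixed points other than the $v_j$. Take $\nu$ from Lemma~\ref{lem:model}. The map $\varphi\nu=(\varphi\nu\varphi^{-1})\varphi$ agrees with $\varphi$ outside $U$ and with $\theta\nu$ on $U$. Its only fixed point in $U$ is $v_0$.
\end{proof}

\subsection{A slow self-indexing function on a complex flag variety}
We now construct the Hamiltonian to which Proposition~\ref{prop:merge} will be applied.

\begin{proposition}\label{prop:slow}
Let $\omega$ be a K\"ahler form on $M=G/P$, and let $0<\kappa\le\lambda(\omega)$. There is a Morse function $H\colon M\to\R$ with the following properties.
\begin{enumerate}
\item The fixed points of $\varphi_H^1$ are exactly the critical points of $H$.
\item Each critical point $x$ has even Morse index $2\ell(x)$, and $H(x)=\kappa\,\ell(x)$.
\item The linearized flow at $x$ is a direct sum of rotations $e^{2\pi ict}$, of which $\ell(x)$ have $c\in(-1,0)$ and the others have $c\in(0,1)$.
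\end{enumerate}
In particular, $x$ is a nondegenerate fixed point, and with the constant capping it has action $\kappa\ell(x)$ and index $d-2\ell(x)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the embedding by nilradicals:}
We may take $G$ simply connected. Fix a maximal compact subgroup $G_0$, a maximal torus $T\subset G_0$, and a $G_0$-invariant Hermitian product on $\fg$. The root decomposition $\fg=\fh\oplus\bigoplus_\alpha\fg_\alpha$ is then orthogonal.

Identify $Gr(d,\fg)$ with the set of orthogonal projections $\Pi$ of rank $d$. On Hermitian operators we use the inner product
\begin{equation}
\langle U,U'\rangle=\frac1{2\pi}\tr(UU').
\end{equation}
It induces the standard K\"ahler metric on $Gr(d,\fg)$, whose K\"ahler form $\Omega$ gives area $1$ to a line. For a Hermitian operator $S$, the function $h(\Pi)=\tr(S\Pi)$ generates the action of $e^{2\pi itS}$, so
\begin{equation}
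X_h(\Pi)=2\pi i[S,\Pi].
\end{equation}

For $x\in M$, let $\fp_x\subset\fg$ be the Lie algebra of its stabilizer and $\fu_x$ the nilradical of $\fp_x$. These two subspaces are each other's annihilators for the Killing form. Hence $x\mapsto\fu_x$ is a $G$-equivariant holomorphic embedding $\iota\colon M\to Gr(d,\fg)$. It pulls the tautological bundle back to the bundle with fibers $\fu_x\cong(\fg/\fp_x)^*=T_x^*M$. Therefore $[\iota^*\Omega]=c_1(M)$.

The class $[\omega]-\kappa c_1(M)$ is nonnegative on every $C_i$. The basis dual to the $C_i$ is represented by pullbacks of Fubini--Study forms under the equivariant maps from $M$ to projectivized fundamental representations. So this class contains a $G_0$-invariant semipositive $(1,1)$-form $\omega'$. Cohomologous K\"ahler forms are symplectomorphic by Moser's theorem, and we may assume
\begin{equation}
\omega=\kappa\,\iota^*\Omega+\omega',\qquad g=\kappa\langle d\iota\,\cdot,d\iota\,\cdot\rangle+g' .
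\end{equation}
Here $g=\omega(\cdot,J\cdot)$, and $g'=\omega'(\cdot,J\cdot)$ is positive semidefinite. For Theorem~\ref{thm:main} one only needs the case $\omega'=0$.

\emph{Step 2: the function:}
Fix $\xi\in i\operatorname{Lie}(T)$ on which no root vanishes. The operator $B=\ad\xi$ is Hermitian, with kernel $\fh$. Define $S$ by
\begin{equation}
S=\begin{cases}1&\text{on }\fg_\alpha\text{ if }\alpha(\xi)>0,\\
\frac12&\text{on }\fh,\\
0&\text{on }\fg_\alpha\text{ if }\alpha(\xi)<0,\end{cases}
\end{equation}
and set
\begin{equation}
H(x)=\kappa\,h(\iota(x))=\kappa\tr(S\Pi_x),
\end{equation}
where $\Pi_x$ is the orthogonal projection onto $\fu_x$. This function is $T$-invariant.

Choose an orthonormal basis $(e_a)$ of $\fg$ consisting of root vectors and vectors of $\fh$. Let $S_a$ and $B_a$ be the eigenvalues of $S$ and $B$ on $e_a$, and put $\sigma_{ab}=S_a-S_b$ and $\beta_{ab}=B_a-B_b$. Since $S_a\in[0,1]$ is a nondecreasing function of $B_a$,
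\begin{equation}\label{eq:monotone}
|\sigma_{ab}|\le1,\qquad\text{and}\qquad\sigma_{ab}\beta_{ab}>0\ \text{ whenever }\sigma_{ab}\neq0 .
\end{equation}
For $\eta\in T_xM$ we have $g(X_H,\eta)=-dH(J\eta)$, and similarly for $h$. Because $\iota$ is holomorphic, it follows that
\begin{equation}\label{eq:projection}
\kappa\langle d\iota X_H,d\iota\,\eta\rangle+g'(X_H,\eta)=\kappa\big\langle2\pi i[S,\Pi_x],d\iota\,\eta\big\rangle .
\end{equation}

\emph{Step 3: the periodic orbits:}
Let $x(t)$ be a $1$-periodic orbit of $X_H$, possibly constant. Expand the matrix entries of $\Pi(t)=\Pi_{x(t)}$ in Fourier series:
\[
\Pi_{ab}(t)=\sum_{k\in\Z}z_{abk}\,e^{2\pi ikt}.
\]
The Fourier coefficients of $\dot\Pi$, of $2\pi i[S,\Pi]$ and of $2\pi i[B,\Pi]$ are $2\pi iz_{abk}$ times $k$, $\sigma_{ab}$ and $\beta_{ab}$, respectively.

Take $\eta=\dot x$ in \eqref{eq:projection} and integrate over $t$. Parseval's identity gives
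\begin{equation}
2\pi\kappa\sum_{a,b,k}k(k-\sigma_{ab})|z_{abk}|^2+\int_0^1g'(\dot x,\dot x)\,dt=0 .
\end{equation}
Every term is nonnegative, as $|\sigma_{ab}|\le1$. So all terms vanish. Using the Cauchy--Schwarz inequality for $g'$, we obtain
\begin{equation}\label{eq:equality}
g'(\dot x,\cdot)=0,\qquad (k-\sigma_{ab})z_{abk}=0\quad\text{for }k\neq0 .
\end{equation}

Next let $\eta$ be the vector field on $M$ generated by $2\pi i\xi\in\operatorname{Lie}(T)$. By equivariance, $d\iota\,\eta=2\pi i[B,\Pi]$. The term with $g'$ in \eqref{eq:projection} vanishes along the orbit, and integration gives
\begin{equation}
\sum_{a,b,k}(k-\sigma_{ab})\beta_{ab}|z_{abk}|^2=0 .
\end{equation}
By \eqref{eq:equality}, only the terms with $k=0$ remain, so $\sum_{a,b}\sigma_{ab}\beta_{ab}|z_{ab0}|^2=0$. By \eqref{eq:monotone}, $z_{ab0}=0$ whenever $\sigma_{ab}\neq0$.

If exactly one of $e_a,e_b$ lies in $\fh$, then $\sigma_{ab}=\pm\frac12$, and we have shown that $z_{abk}=0$ for all $k$. Thus $\Pi(t)$ preserves $\fh$. The elements of $\fu_{x(t)}$ are nilpotent and those of $\fh$ are semisimple, so
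\[
\Pi(t)\fh\subset\fu_{x(t)}\cap\fh=0 .
\]
Therefore $\fu_{x(t)}\subset\bigoplus_\alpha\fg_\alpha$. Taking annihilators for the Killing form gives $\fh\subset\fp_{x(t)}$. So $x(t)$ lies in the finite set $M^T$, and the orbit is constant.

Conversely, if $x\in M^T$, then $\fu_x$ is a sum of root spaces, so $[S,\Pi_x]=0$. Then $\Pi_x$ is a critical point of $h$, and $x$ is a critical point of $H$. This proves (1), and shows that the critical set is $M^T$.

\emph{Step 4: the linearization:}
Let $x\in M^T$, and let $R$ be the set of roots of $\fu_x$. Put $\ell(x)=\#\{\alpha\in R:\alpha(\xi)>0\}$, so that $H(x)=\kappa\ell(x)$. We have $T_xM=\fg/\fp_x=\bigoplus_{\alpha\in R}L_\alpha$, where $L_\alpha$ is the image of $\fg_{-\alpha}$. No two roots in $R$ are opposite, so the $L_\alpha$ are pairwise non-isomorphic irreducible real representations of $T$. They are therefore orthogonal both for $g$ and for the Hessian of $H$, and on $L_\alpha$ the Hessian equals $2\pi c_\alpha g$ for some $c_\alpha\in\R$. The linearized flow on $L_\alpha$ is $e^{2\pi ic_\alpha t}$.

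Let $\eta\in L_\alpha$ be the image of a root vector $e_{-\alpha}$. In $T_{\Pi_x}Gr(d,\fg)=\operatorname{Hom}(\fu_x,\fu_x^\perp)$, where $\perp$ refers to the Hermitian product, the vector $d\iota\,\eta$ is
\[
U=(\Id-\Pi_x)\circ\ad(e_{-\alpha})|_{\fu_x}.
\]
The linearized flow of $h$ multiplies the entry $U_{ab}$, for $e_b\in\fu_x$ and $e_a\in\fu_x^\perp$, by $e^{2\pi i\sigma_{ab}t}$. Since $\Pi_x$ is critical for $h$, the Hessian of $H$ is the restriction of the Hessian of $\kappa h$. Hence
\begin{equation}\label{eq:weights}
c_\alpha=\frac{\kappa\langle d\iota\,\eta,d\iota\,\eta\rangle}{g(\eta,\eta)}\cdot\frac{\sum\sigma_{ab}|U_{ab}|^2}{\sum|U_{ab}|^2},
\end{equation}
and the first factor lies in $(0,1]$.

If $U_{ab}\ne0$, then $\beta_{ab}=-\alpha(\xi)$. By \eqref{eq:monotone}, the numbers $\sigma_{ab}$ averaged in \eqref{eq:weights} all lie in $[-1,0]$ if $\alpha(\xi)>0$, and in $[0,1]$ if $\alpha(\xi)<0$. Moreover, $Ue_\alpha=[e_{-\alpha},e_\alpha]$ is a nonzero vector of $\fh$, so at least one of them has modulus $\frac12$. Thus $c_\alpha\in(-1,0)$ if $\alpha(\xi)>0$, and $c_\alpha\in(0,1)$ otherwise. This proves (3). It also shows that $H$ is Morse, with index $2\ell(x)$ at $x$, which proves (2).
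\end{proof}

Propositions~\ref{prop:merge} and \ref{prop:slow} together give the upper bound.

\begin{corollary}\label{cor:upper}
Let $\omega$ be a K\"ahler form on $M=G/P$, with $d\ge3$. If $A\in\pi_2(M)$ satisfies $0<\omega(A)\le\lambda(\omega)c_1(A)$, then $\Arn(M)\le c_1(A)$.
\end{corollary}

\begin{proof}
Put $c=c_1(A)>0$, and take $H$ from Proposition~\ref{prop:slow} with $\kappa=\omega(A)/c$. For a fixed point $x$, write $\ell(x)=j+kc$ with $0\le j<c$, and cap $x$ by a sphere in the class $kA$. By \eqref{eq:recap}, its action and index are
\begin{equation}
\kappa\ell(x)-k\omega(A)=\kappa j,\qquad d-2\ell(x)+2kc=d-2j .
\end{equation}
Both depend only on $j$. Applying Proposition~\ref{prop:merge} once for each residue $j$ which occurs, we obtain a Hamiltonian diffeomorphism with at most $c$ fixed points.
\end{proof}

One can always take for $A$ a Schubert curve which realizes the minimum $\lambda(\omega)$. On $G/B$, every Schubert curve has Chern number $2$. This proves Theorem~\ref{thm:kahler}(1).

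\subsection{Monotone flag varieties}
It remains to match the upper bound with the lower one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is known. By \cite[Corollary 1.3]{Sch98}, if a closed monotone manifold has a class of degree $2$ which is not nilpotent in quantum cohomology, then every Hamiltonian diffeomorphism has at least $N_M$ fixed points. On $G/P$, the quantum product of two Schubert classes is nonzero and has nonnegative coefficients \cite{FW04}, so a Schubert divisor is such a class. The bound is also the monotone case of \cite[Theorem 1.6]{Gon25}, recalled in \eqref{eq:gong} below.

For the upper bound, note that $[\omega]=\lambda(\omega)c_1(M)$. If $d\ge3$, apply Corollary~\ref{cor:upper} to a class $A$ with $c_1(A)=N_M$. If $d\le2$, then $M$ is $\mathbb P^1$, $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. On the first two, a generic element of $T$ has $N_M$ fixed points. On the third $N_M=2$, and \cite{Jia26} provides a Hamiltonian diffeomorphism of the equal-area product with exactly two fixed points.
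\end{proof}

\begin{remark}
Take $[\omega]=c_1(M)$ and $\kappa=1$. On $Gr(2,4)$ the six critical points of $H$ have values $0,1,2,2,3,4$, and $N_M=4$. We merge the two middle points with each other, and the minimum with the maximum. On the full flags in $\C^3$ the values are $0,1,1,2,2,3$. They do not depend affinely on the vertices of the moment hexagon, so in general $H$ is not a component of a moment map for $G_0$.
\end{remark}

\subsection{Other K\"ahler forms}
For the last result we quote two theorems. The first is Gong's bound \cite[Theorem 1.6]{Gon25}: if $\omega$ is a K\"ahler form on $M=G/P$ with $\omega(\pi_2(M))=\hbar\Z$, $\hbar>0$, then
\begin{equation}\label{eq:gong}
\Arn(M)\ge\lceil\hbar/\lambda(\omega)\rceil .
\end{equation}
The second merges points of different indices. We state only the case that we use.

\begin{thm}[{Jiao--Yuan \cite[Propositions 2.6 and 2.8]{JY26}}]\label{thm:JY}
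Let $(M,\omega)$ be closed and connected with $d\ge3$. Let $H$ be a Morse function such that $\varphi_H^1$ fixes only the critical points, and such that the linearized flow at each of them has no eigenvalue $1$ for $0<t\le1$. Suppose we are given a partition of the critical points, and integers $j_x$ with
\[
1\le\operatorname{ind}(x)-2j_x\le2d-2 .
\]
Assume that for any $x,x'$ in the same part there is $A\in\pi_2(M)$ with $\omega(A)=H(x)-H(x')$ and $c_1(A)=j_x-j_{x'}$. Then there is a Hamiltonian diffeomorphism whose fixed set consists of one point from each part.
\end{thm}

\begin{proposition}\label{prop:rational}
Let $\omega$ be a K\"ahler form on $M=G/P$, with $d\ge3$. Suppose that $\omega(\pi_2(M))=\hbar\Z$ and $\omega(C_i)=\hbar$ for some $i$. Then \eqref{eq:gong} is an equality.
\end{proposition}

\begin{proof}
Put $r=\lceil\hbar/\lambda(\omega)\rceil$ and $c=c_1(C_i)$. The definition of $\lambda(\omega)$ gives $c\le r$. Also $c\ge2$, because $TM|_{C_i}$ is globally generated and contains $TC_i$. Take $H$ from Proposition~\ref{prop:slow} with $\kappa=\hbar/r$.

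For a critical point $x$, write $\ell(x)=s_x+k_xr$ with $0\le s_x<r$. Partition the critical points according to $s_x$, and set $j_x=s_x+k_xc-1$. If $s_x=s_{x'}$, the class $A=(k_x-k_{x'})C_i$ has area $H(x)-H(x')$ and Chern number $j_x-j_{x'}$. Furthermore,
\begin{equation}
\operatorname{ind}(x)-2j_x=2+2k_x(r-c)\ge2 .
\end{equation}
If $k_x=0$, this number is $2$. If $k_x\ge1$, then $k_xr\le d$ and $k_xc\ge2$, so it is at most $2d-2$. Theorem~\ref{thm:JY} now gives $\Arn(M)\le r$.
\end{proof}

\end{document}
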